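# Six-dimensional monotone symplectic manifolds fibred over surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed monotone symplectic six-manifold which is a symplectic fibre bundle over a surface is diffeomorphic to a smooth Fano threefold, and we list the 26 Mori–Mukai families that arise. When Lefschetz singularities are allowed, we prove that the manifold is simply connected, has Todd genus one, and has bounded Betti and Chern numbers. No group action is assumed.

## 1. Introduction

A closed connected symplectic manifold $(M,\omega)$ is called *monotone* if $[\omega]=c_1(TM)$. In dimension four such a manifold is a del Pezzo surface [OO, McD]. In dimension twelve it need not be Kähler [Re, FP1]. In dimension six it is an open problem whether it must be diffeomorphic to a Fano threefold. It is not even known whether it must be simply connected, have Todd genus one, or have bounded Chern numbers, as Fano threefolds do [KMM].

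Most progress assumes a Hamiltonian group action, the setting of a conjecture of Fine and Panov [FP2]. For instance,

- Lindsay and Panov [LiP] proved that $\pi_1(M)=1$ and $c_1c_2=24$ when there is a circle action, and
- Charton and Kessler [CK] determined the diffeomorphism type when there is a GKM action.

See [KSZ] for finiteness results under torus actions, and [LPN] for bounds on $\pi_1$ from Gromov–Witten invariants. In this paper we replace the group action by a fibration and prove the following.

**Theorem 1.1.** *Let $(M,\omega)$ be a closed monotone symplectic six-manifold which is a fibre bundle over a surface with connected symplectic fibres. Then $M$ is diffeomorphic, preserving Chern classes, to one of the Fano threefolds in Table 1. If $b_2(M)\le 7$, the diffeomorphism can be chosen to be an isomorphism of symplectic bundles, and $\omega$ is deformation equivalent to a Kähler form.*

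**Theorem 1.2.** *Let $(M,\omega)$ be a closed monotone symplectic six-manifold with a symplectic Lefschetz fibration over a surface $\Sigma$. Then $\Sigma=S^2$, the manifold $M$ is simply connected, and*
$$c_1c_2=24,\qquad 0<c_1^3\le 54,\qquad b_2\le 10,\qquad b_3<180 .$$

Monotonicity cannot be dropped, as the products $\Sigma\times\mathbb{P}^2$ show. We do not determine the diffeomorphism type when there are singular fibres, and the problem for manifolds without a fibration remains open.

### 1.1. Summary of classification

Write $X_k$ for the blow-up of $\mathbb{P}^2$ at $k$ general points. A bundle over $S^2$ is given by a loop $\gamma$ of symplectomorphisms of the fibre, in the coordinates of Section 4. Families are numbered as in [MM].

| Type | Fibre | $\gamma$, up to symmetry | $c_1^3$ | Family |
|---|---|---|---|---|
| (I) | $\mathbb{P}^2$ | $0,\ 1$ | 54, 54 | 2-34, 2-33 |
| (II) | $S^2\times S^2$ | $(0,0),\ (1,0)$ | 48, 48 | 3-27, 3-28 |
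| (III) | $X_1$ | $2,\ 1,\ 0,\ -2$ | 52, 50, 48, 44 | 3-31, 3-30, 3-28, 3-25 |
| | | $-3,\ -6$ | 42, 36 | 3-24, 3-17 |
| (IV) | $X_2$ | $(1,1),(0,1),(0,0),(-1,0)$ | 46, 44, 42, 40 | 4-12, 4-11, 4-10, 4-9 |
| | | $(-2,0),(-2,-1),(-2,-2)$ | 38, 36, 34 | 4-8, 4-7, 4-6 |
| | | $(-4,-1),(-4,-2),(-6,-2)$ | 32, 30, 26 | 4-5, 4-3, 4-13 |
| (V) | $X_3$ | $0$, a ray generator | 36, 36 | 5-3, 5-2 |
| (VI) | $X_k$, $4\le k\le 8$ | | $54-6k$ | $\mathbb{P}^1\times X_k$ |

*Table 1. Monotone symplectic bundles over surfaces.*

For fibres of types (I)–(V), the vanishing of a single count of sections turns out to be necessary and sufficient for monotonicity. The list it produces includes the family 4-13, which Mori and Mukai added in their erratum.

### 1.2. Sketch of the proof

There are three steps.

- **(Step 1)** Every Lefschetz fibration with del Pezzo fibres has a pseudoholomorphic section with $c_1\le2$. Applied to large unramified covers, this excludes bases of positive genus.
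- **(Step 2)** Over $S^2$, a monotone fibration has no pseudoholomorphic section with $c_1=0$. For bundles with toric fibre we express the count of these sections as a residue and find all of its zeros.
- **(Step 3)** The Chern numbers are sums of local contributions from the singular fibres. One exceptional fibre is handled by the method of Step 2.

The use of section counts to bound symplectic areas, and of an idempotent in quantum cohomology, comes from Hofer geometry [En, EP]. Step 3 follows the pattern of local signature formulas based on Meyer's cocycle [Me].

Section 2 collects the known results that we need. Sections 3, 4 and 5 carry out the three steps, and Section 6 proves Theorems 1.1 and 1.2.

## 2. Notations and Preliminaries

### 2.1. Notations

A *symplectic Lefschetz fibration* on $(M,\omega)$ is a smooth map $\pi:M\to\Sigma$ onto a closed connected surface with the following properties.

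- The fibres are connected, and $\omega$ is nondegenerate on $\ker d\pi$ at regular points.
- There are finitely many critical points, at most one in each fibre.
- Near each critical point there are complex coordinates in which $\omega$ is Kähler and $\pi=z_1^2+z_2^2+z_3^2$.

We orient $\Sigma$ so that $\omega$ is positive on the $\omega$-orthogonal complements of the fibres.

A regular fibre $F$ has trivial normal bundle. So if $M$ is monotone, then so is $F$, and $F$ is symplectomorphic to $\mathbb{P}^2$, $S^2\times S^2$ or $X_k$ ($1\le k\le 8$) with its anticanonical form [OO, McD].

An *$F$-fibration* is a Lefschetz fibration $Y$ over a compact oriented surface with this fibre. Its closed two-form is only required to be symplectic along the fibres and Kähler near the critical points. We use the following notation.

- $d=c_1(F)^2$.
- $\Phi\in H^2(Y)$ is the class dual to a fibre.
- $n(Y)$ is the number of critical points.
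- $Y\#Y'$ is the fibre sum.
- $T=TY-\pi^*T\Sigma$ is the virtual vertical tangent bundle.

For closed $Y$ we put
$$\kappa(Y)=c_1(T)^3=c_1^3(Y)-3d\,\chi(\Sigma),\qquad \tau(Y)=c_1(T)c_2(T)=c_1c_2(Y)-12\chi(\Sigma). \tag{2.1}$$
Both numbers are additive under fibre sum.

### 2.2. Symplectomorphisms and Lagrangian spheres

Let $\mathrm{Symp}_h(F)$ be the group of symplectomorphisms acting trivially on homology.

**Theorem 2.1** ([Gr, AM, LaP, Ev]). *For $F=\mathbb{P}^2,\ S^2\times S^2,\ X_1,\ X_2$, the group $\mathrm{Symp}_h(F)$ is homotopy equivalent to its Kähler isometry subgroup $PU(3)$, $SO(3)^2$, $U(2)$, $T^2$ respectively. For $X_3$ it is homotopy equivalent to $T^2$. For $X_4$ and $X_5$ its components are contractible.*

**Theorem 2.2** ([BLW, Corollary 1.2]). *Homologous Lagrangian spheres in $F$ are related by an element of $\mathrm{Symp}_h(F)$.*

The class of a Lagrangian sphere is a root, that is, a class of square $-2$ orthogonal to $c_1$. The Weyl group is realized by symplectomorphisms [LW]. So $\mathrm{Symp}(F)$ has

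- no orbit of Lagrangian spheres for $\mathbb{P}^2$ and $X_1$,
- two orbits for $X_3$, whose root system is $A_2\oplus A_1$, and
- one orbit in all other cases.

We call the orbit of the vanishing cycle the *type* of a critical point. An $F$-fibration over a disc is determined up to deformation by the isotopy classes of its ordered vanishing cycles; see [Se2] and [Se3, §16].

### 2.3. Counting sections

An almost complex structure on $Y$ is *adapted* if it makes $\pi$ holomorphic, is compatible with the form on the fibres, and is the given one near the critical points. For closed $Y$ and generic adapted $J$, the space $\mathcal{M}_\sigma$ of $J$-holomorphic sections in a class $\sigma$ has dimension
$$2c_1(T)\cdot\sigma+2\chi(\Sigma)=2c_1(TY)\cdot\sigma. \tag{2.2}$$

When $\Sigma=S^2$, evaluation in a regular fibre defines the deformation invariant
$$z(Y)=\sum_\sigma \mathrm{PD}\big(\mathrm{ev}_*[\mathcal{M}_\sigma]\big)\,q^{\sigma-\sigma_0}\in QH^*(F).$$
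The coefficient ring is the rational group ring of $H_2(F)$ modulo the vanishing cycles. The element $z(Y)$ is well defined up to a monomial in $q$, and we suppress such monomials. The gluing theorem gives
$$z(Y\#Y')=z(Y)*z(Y'),$$
where both sets of vanishing cycles are divided out. For bundles, $z$ is the Seidel representation [Se1, LMP].

If $(M,\omega)$ is a symplectic Lefschetz fibration, there is an adapted $J$ tamed by $\omega$: use the $\omega$-orthogonal splitting into vertical and horizontal spaces. Tameness persists under small perturbations.

**Lemma 2.3.** *If $M\to S^2$ is monotone, then $\int_F z(M)=0$.*

*Proof.* By (2.2), this integral counts sections with $c_1(TM)\cdot\sigma=0$. They have zero $\omega$-area, so none exists for a tame $J$. ∎

### 2.4. The Floer field theory

Let $QH$ denote real quantum cohomology at $q=1$. We use the field theory of [Se2, §3]; see [Pe, §3] for the version with signs and [PSS] for the comparison with $QH$. Since $F$ is monotone and simply connected, all counts are finite.

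To each $\varphi\in\mathrm{Symp}(F)$ the theory assigns a finite-dimensional $\mathbb{Z}/2$-graded $QH$-module $HF(\varphi)$. To each $F$-fibration over a surface with boundary it assigns a multilinear map between the groups of the boundary monodromies. The following properties hold.

- **(F1)** Gluing boundary circles corresponds to composing or contracting these maps.
- **(F2)** The action of $a\in QH$ is given by a constraint at a marked point of the base. The marked point can be moved along any path, with $a$ carried by parallel transport.
- **(F3)** $HF(\mathrm{id})=QH$ as a Frobenius algebra, compatibly with the action of $\mathrm{Symp}(F)$.
- **(F4)** The pair-of-pants product $HF(\varphi)\otimes HF(\psi)\to HF(\varphi\psi)$ is associative and unital. Followed by $\int_F$, it pairs $HF(\varphi)$ perfectly with $HF(\varphi^{-1})$.

For closed $Y$, let $Z(Y;a)\in\mathbb{R}$ be the count of sections with one constraint $a$. Over $S^2$ it equals $\int_F z(Y)*a$ at $q=1$.

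**Theorem 2.4** ([HKLY, Theorem 1.1]). *The spectral radius $\lambda>0$ of $c_1(F)*$ on $QH$ is an eigenvalue of multiplicity one.*

Let $e$ be the corresponding idempotent. It is a polynomial in $c_1(F)$, so every symplectomorphism fixes it. Also $e*QH=\mathbb{R}e$, and $\int_F e\neq0$ because the pairing on $QH$ is nondegenerate.

### 2.5. Model fibrations

**Lemma 2.5.** *For every Lagrangian sphere $L\subset F$ there is a Fano threefold $Y_L$, which is an $F$-fibration over $\mathbb{P}^1$, such that*

1. *all of its $n_L$ critical points have the type of $L$, and $4\le n_L\le 60$;*
2. *$\tau(Y_L)=0$ and $\kappa(Y_L)=-2d$;*
3. *$z(Y_L)=c_1(F)+a$ at $q=1$, for an integer $a\ge0$.*

*Proof.* Take a general del Pezzo threefold $V$ with $-K_V=2h$ and $h^3=d$ [IP]. Let $Y_L$ be its blow-up along the base curve $C$ of a general pencil in $|h|$, with exceptional divisor $G$. The curve $C$ is elliptic, so $n_L=2\chi(F)-\chi(V)$. This gives the following values.

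| $V$ | $V_1$ | $V_2$ | $V_3$ | $V_4$ | $V_5$ | $\mathrm{Fl}(3)$ | $(\mathbb{P}^1)^3$ | $\mathrm{Bl}_{pt}\mathbb{P}^3$ | $\mathbb{P}^3$ |
|---|---|---|---|---|---|---|---|---|---|
| $F$ | $X_8$ | $X_7$ | $X_6$ | $X_5$ | $X_4$ | $X_3$ | $X_3$ | $X_2$ | $S^2\times S^2$ |
| $n_L$ | 60 | 36 | 24 | 16 | 10 | 6 | 4 | 4 | 4 |

Vanishing cycles are orthogonal to the image of $H^2(V)$. So the two models with fibre $X_3$ give the types $A_2$ and $A_1$ respectively. This proves (1).

The class $-K=h+(h-G)$ is ample and has cube $4d$. Since a Fano threefold has $c_1c_2=24$, this proves (2).

A holomorphic section $\sigma$ satisfies $c_1\cdot\sigma=1+h\cdot\sigma\geq1$. Those with $c_1\cdot\sigma=1$ are the fibres of $G\to C$. They are regular and sweep out $C\in|-K_F|$. Those with $c_1\cdot\sigma=2$ through a general point of $F$ are free, hence regular and counted positively. Broken sections of this degree meet $F$ only in $C$ and in exceptional curves, so they miss a general point. This proves (3). ∎

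## 3. The base of the fibration

**Proposition 3.1.** *$Z(Y;e)\ne0$ for every $F$-fibration $Y$ over a closed connected surface.*

*Proof.* Put $W(\varphi)=e\cdot HF(\varphi)$. Since $e$ is an invariant idempotent, (F2) lets us insert it on every piece of a decomposition of the base. So $Z(Y;e)$ can be computed with the spaces $W(\varphi)$.

*Each $W(\varphi)$ is nonzero.* Let $Y_\varphi$ be the bundle over the two-torus with monodromies $\varphi$ and $\mathrm{id}$. Cutting along the first circle shows that $Z(Y_\varphi;e)$ is, up to sign, the superdimension of $W(\varphi)$. Cutting along the second shows that it is, up to sign, the trace of $\varphi^*$ on $\mathbb{R}e$, which is $1$.

*Each $W(\varphi)$ is a line, and all products between these lines are nonzero.* The pairing in (F4) restricts to a perfect pairing of $W(\varphi^{-1})$ with $W(\varphi)$. Hence there are $u'\in W(\varphi^{-1})$ and $u\in W(\varphi)$ with $u'u=e$. By associativity, multiplication by $u$ is injective from $W(\psi)$ to $W(\varphi\psi)$ for every $\psi$. Taking $\psi=\varphi^{-1}$ gives $\dim W(\varphi^{-1})\le1$. As $\varphi$ is arbitrary, the claim follows.

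*A disc with one critical point gives a nonzero vector.* Let $L$ be its vanishing cycle. Up to deformation, the disc occurs as a piece of $Y_L$, so its vector is a factor of
$$Z(Y_L;e)=(\lambda+a)\int_F e\neq0 .$$

Now cut the base of $Y$ into pairs of pants without critical values and discs with at most one. A bundle over a pair of pants is determined by two monodromies, so it gives one of the products above. A disc without critical values gives the unit $e$. Thus $Z(Y;e)$ is a contraction of nonzero tensors on one-dimensional spaces, and it is nonzero. ∎

**Theorem 3.2.** *If a closed monotone six-manifold has a symplectic Lefschetz fibration over $\Sigma$, then $\Sigma=S^2$.*

*Proof.* Fix an adapted $J_0$ tamed by $\omega$, and an area form $\nu$ on $\Sigma$ of total area one. For some $\epsilon>0$ the form $\omega-\epsilon\pi^*\nu$ still tames $J_0$.

Suppose that $\Sigma$ has positive genus. It then has a connected unramified cover of each degree $m$. Pull all the data back to the corresponding cover $M_m$ of $M$, which is again monotone. Perturb $J_0$ there to a generic adapted $J$ which is still tamed by $\omega-\epsilon\pi^*\nu$.

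By Proposition 3.1, there is a $J$-holomorphic section $\sigma$ in a moduli space of dimension at most $\dim F=4$. By (2.2), it satisfies $c_1(TM_m)\cdot\sigma\le2$. Therefore
$$0<\int_\sigma(\omega-\epsilon\pi^*\nu)=c_1(TM_m)\cdot\sigma-\epsilon m\le 2-\epsilon m,$$
which is false for large $m$. ∎

## 4. Bundles over the sphere

Suppose first that $F$ is toric, with ray generators $v\in\mathbb{Z}^2$ and toric divisors $D_v$. For $\gamma\in\mathbb{Z}^2$, let $P_\gamma\to\mathbb{P}^1$ be the toric $F$-bundle with rays $(v,0)$, $(0,1)$ and $(\gamma,-1)$. It is the bundle obtained by clutching with the circle $\gamma$, so $P_{\gamma+\gamma'}=P_\gamma\#P_{\gamma'}$.

**Lemma 4.1.** *If $F$ is toric, every symplectic $F$-bundle over $S^2$ is isomorphic to some $P_\gamma$.*

*Proof.* For $F\neq X_3$ this follows from Theorem 2.1. For $X_3$ we must check that the toric circles generate $\pi_1(\mathrm{Symp}_h)\cong\mathbb{Z}^2$.

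In any bundle over $S^2$, the six exceptional classes $D_v$ have canonical lifts to the total space, constructed in the proof of Theorem 4.8 below. Define $\rho\in\mathbb{Z}^2$ by
$$\sum_v\langle m,v\rangle D_v+\langle m,\rho\rangle\Phi=0\quad\text{for all } m\in\mathbb{Z}^2 .$$
Evaluating on sections shows that $\rho$ is additive under fibre sum, and $\rho(P_\gamma)=\gamma$. So the map $\mathbb{Z}^2\to\pi_1(\mathrm{Symp}_h)\cong\mathbb{Z}^2$ has a left inverse, and is an isomorphism. ∎

We use two known facts about a toric del Pezzo surface [Ba, MT]: its quantum cohomology has Batyrev's presentation, and $z(P_v)=D_v$.

The bundles $P_0$ and $P_v$ are toric Fano threefolds, because their one new primitive relation has degree $2$ or $1$. We call them the *toric examples*.

By Lemma 2.3, it remains to find the zeros of
$$r(\gamma)=\int_F z(P_\gamma).$$
To show that $r(\gamma)\ne 0$, we are free to specialize the variables $q$.

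**Theorem 4.2** (Cases (I), (II), (V)). *Let $F=\mathbb{P}^2$, $S^2\times S^2$ or $X_3$. If $r(\gamma)=0$, then $P_\gamma$ is isomorphic to a toric example.*

*Proof.* For $\mathbb{P}^2$ the loops form the group $\mathbb{Z}/3$, with Seidel elements $1$, $H$ and $H*H$, where $H$ is the class of a line. The first two are toric examples, and the last has nonzero integral.

For $S^2\times S^2$ the loops form $(\mathbb{Z}/2)^2$, with Seidel elements $1$, $A$, $B$ and $A*B$, where $A$ and $B$ are the rulings. The same conclusion holds.

For $X_3$, write $\gamma=iv+jv'$ with adjacent rays $v,v'$ and $i,j\ge0$. Then $z(P_\gamma)=D_v^{*i}*D_{v'}^{*j}$. We must show that $r(\gamma)\ne0$ if $i+j\ge2$. If $i+j=2$, then $r(\gamma)$ is a classical intersection number and equals $\pm1$.

Suppose that $i+j\ge3$. The class $E=D_v$ spans an extremal ray of the effective cone. So we may set $q^E=1$, and $q^C=0$ for all effective classes $C$ off this ray. For $D,D'\in H^2(F)$ the product becomes
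$$D*D'=(D\cdot D')\,\mathrm{pt}+(D\cdot E)(D'\cdot E)E,\qquad D*\mathrm{pt}=0.$$
By induction, a product of $s\ge3$ divisors $D_1,\dots,D_s$ has integral $\pm\prod_l(D_l\cdot E)$. Since $D_v\cdot E=-1$ and $D_{v'}\cdot E=1$, we get $r(\gamma)\neq0$. ∎

For $X_1$ we take the rays $(1,0),(0,1),(1,1),(-1,-1)$. The class of the circle $(a,b)$ in $\pi_1(U(2))=\mathbb{Z}$ is $k=a+b$, and we write $P_k$ for the bundle.

**Theorem 4.3** (Case (III)). *Let $F=X_1$. Then $c_1^3(P_k)=48+2k$, and $r(k)=0$ only if $k\in\{2,1,0,-2,-3,-6\}$.*

*Proof.* The bundle $P_2$ is $\mathbb{P}(\mathcal O\oplus\mathcal O(1,1))$ over $\mathbb{P}^1\times\mathbb{P}^1$, which has degree $52$. The first claim follows from the additivity of $\kappa$.

Let $f=D_{(1,0)}$ and $E=D_{(1,1)}$, and set $q^E=1$ and $q^f=\alpha$. Batyrev's relations are $f*f=E$ and $E*(E+f)=\alpha$. Hence $f^4+f^3=\alpha$ in the quantum ring, and $z(P_k)=f^k$. The integrals of $1,f,f^2,f^3$ are $0,0,0,1$. Therefore
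$$r(k)=\sum_{t^4+t^3=\alpha}\operatorname{Res}\frac{t^k\,dt}{t^4+t^3-\alpha}.$$

For $k\ge3$, this is a polynomial in $\alpha$ with constant term $(-1)^{k-3}$.

For $k<0$, the residue theorem shows that it is the coefficient of $t^{-k-1}$ in
$$\frac{1}{\alpha-t^3-t^4}=\sum_{i\ge0}\alpha^{-i-1}(t^3+t^4)^i .$$
This coefficient vanishes exactly when $-k-1$ is not a sum of threes and fours, that is, when $-k-1\in\{1,2,5\}$. ∎

**Example 4.4** (Fano varieties of type (III)). The toric examples give $k=2,1,0,-2$. The blow-ups of $\mathbb{P}^1\times\mathbb{P}^2$ along the graph of a line and along the graph of a conic are the Fano threefolds 3-24 and 3-17 [MM]. They are $X_1$-bundles over $\mathbb{P}^1$ of degrees $42$ and $36$. By Theorem 4.3 they are $P_{-3}$ and $P_{-6}$.

We regard $X_2$ as the blow-up of $S^2\times S^2$ at a point, with rulings $A,B$ and exceptional class $E$. Its rays are $(\pm1,0)$, $(0,\pm1)$ and $(1,1)$. Put
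$$x=D_{(1,0)}=A-E,\qquad y=D_{(0,1)}=B-E,$$
and set $q^E=1$, $q^B=\alpha$, $q^A=\beta$. Batyrev's relations are $x*y=E$, $x*A=\alpha$ and $y*B=\beta$. They amount to
$$x^2(1+y)=\alpha,\qquad y^2(1+x)=\beta .$$
So $y=(\alpha-x^2)/x^2$, and over $\mathbb{Q}(\alpha,\beta)$ the quantum ring is generated by $x$ with the single relation
$$R(x):=(\alpha-x^2)^2(1+x)-\beta x^4=0 .$$

Since $x^{-1}=A/\alpha$, the integrals of $x^{-2},x^{-1},1,x,x^2$ are $0,0,0,0,-1$. These five values determine the integral, so for every $g$ in the ring
$$\int_F g=-\sum_{R(x)=0}\operatorname{Res}\frac{x^2g\,dx}{R(x)}. \tag{4.1}$$

**Theorem 4.5** (Case (IV)). *Let $F=X_2$ and $\gamma=(a,b)$. Then $c_1^3(P_\gamma)=42+2(a+b)$. If $a\le b$ and $r(\gamma)=0$, then $\gamma$ is one of the ten pairs in Table 1.*

The cases $a>b$ follow by exchanging the two rulings.

*Proof.* The threefold $P_{(1,1)}$ is the blow-up of $P_{(1,1)}(S^2\times S^2)$, which has degree $48$, along a section with normal bundle $\mathcal O(-1)^{\oplus2}$. So it has degree $46$. Additivity and symmetry give $\kappa(P_\gamma)=2(a+b)$.

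We have $z(P_\gamma)=x^ay^b$. By (4.1) and the residue theorem, $r(\gamma)$ is the sum of the residues at $x=0,\infty,\pm\sqrt\alpha$ of
$$\eta=\frac{x^{a-2}y^b\,dx}{(1+x)y^2-\beta}.$$
At $0$ and $\infty$ we expand $\eta$ in nonnegative powers of $\beta$. At $\pm\sqrt\alpha$, where $y=0$, we expand it in negative powers. This gives two formulas.

- The coefficient of $\beta^0$ in $r(\gamma)$ is the sum of the residues at $0$ and $\infty$ of
$$\eta_0=\frac{x^{a-2b+2}(\alpha-x^2)^{b-2}\,dx}{1+x}.$$
- For $i\ge0$ and $p=-b-2i\ge1$, the coefficient of $\beta^{-i-1}$ is
$$-\sum_{x=\pm\sqrt\alpha}\operatorname{Res}\frac{x^{a-2+2p}(1+x)^i\,dx}{(\alpha-x^2)^{p}}. \tag{4.2}$$

*The case $b\ge2$.* The only other pole of $\eta_0$ is $x=-1$, where the residue is $\pm(\alpha-1)^{b-2}$. So $r(\gamma)\ne0$.

*The case $b\le1$ and $a\le 2b-3$.* The form $\eta_0$ is $O(x^{a-3})\,dx$ at infinity, so it has no residue there. Its residue at $0$ is the coefficient of $x^{2b-3-a}$ in $(\alpha-x^2)^{b-2}/(1+x)$. This contains the term $\pm\alpha^{b-2}$, so $r(\gamma)\ne0$.

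We are left with $2b-2\le a\le b\le1$. For $b\ge0$ these are the pairs
$$(1,1),\ (0,1),\ (0,0),\ (-1,0),\ (-2,0).$$

For $b\le-1$, choose $i$ in (4.2) so that $p\in\{1,2\}$. The substitution $w=x^2$ gives
$$\sum_{x=\pm\sqrt\alpha}\operatorname{Res}\frac{x^s\,dx}{(x^2-\alpha)^p}=
\begin{cases}\dbinom{(s-1)/2}{p-1}\alpha^{(s+1)/2-p}& s\text{ odd},\\[2mm] 0& s\text{ even}.\end{cases}$$
The exponents that occur in (4.2) are $s=a-2+2p+l$ with $0\le l\le i$. Different values of $l$ give different powers of $\alpha$, so they cannot cancel.

*The case $b$ odd.* Here $p=1$ and $s=a+l$. We get a nonzero term from $l=0$ if $a$ is odd, and from $l=1$ if $a$ is even and $b\le-3$. This leaves $(-2,-1)$ and $(-4,-1)$.

*The case $b$ even.* Here $p=2$ and $s=a+2+l$, and every odd $s\neq1$ gives a nonzero term. If $a$ is odd, then $a\le-3$ and we take $l=0$. If $a$ is even and $b\le-4$, then $a\le-4$ and we take $l=1$. This leaves $(-2,-2)$, $(-4,-2)$ and $(-6,-2)$. ∎

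**Example 4.6** (Fano varieties of type (IV)). The toric examples have degrees $46,44,42,40$. The following six Fano threefolds from [MM] are also $X_2$-bundles over $\mathbb{P}^1$.

- Blow up $\mathbb{P}^1\times(\mathbb{P}^1\times\mathbb{P}^1)$ along the graph of a map $\mathbb{P}^1\to\mathbb{P}^1\times\mathbb{P}^1$ of bidegree $(0,1)$, $(1,1)$, $(1,2)$ or $(1,3)$. This gives 4-8, 4-6, 4-3 and 4-13, of degrees $38,34,30,26$.
- Let $\ell\subset X_1$ be a line disjoint from the exceptional curve. Blow up $X_1\times\mathbb{P}^1$ along the graph of a map $\ell\to\mathbb{P}^1$ of degree $1$ or $2$, and fibre the result by the ruling of $X_1$. This gives 4-7 and 4-5, of degrees $36$ and $32$.

Each of these is monotone, so it is $P_\gamma$ for one of the ten pairs in Theorem 4.5. The ten pairs have distinct degrees. Hence every one of them is realized, as recorded in Table 1.

**Remark 4.7.** For toric $F$ we have now shown that three conditions are equivalent: $r(\gamma)=0$; the bundle $P_\gamma$ has a compatible monotone form; and $P_\gamma$ is isomorphic, as a symplectic bundle, to a Fano threefold.

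The last case needs no monotonicity of the total space. We state it over any base, for use in Section 5.

**Theorem 4.8** (Case (VI)). *Let $Y\to\Sigma$ be a symplectic $X_k$-bundle over a closed surface, with $k\ge4$ and with trivial monodromy on homology. Then there is an isomorphism $H^2(Y;\mathbb{Z})\cong H^2(\Sigma\times X_k;\mathbb{Z})$ preserving $\Phi$, the cubic form, $c_1$ and the linear form $p_1$.*

*Proof.* Choose compatible almost complex structures on the fibres. An exceptional class has area one, the least positive value, so its spheres cannot bubble. By positivity of intersections and automatic transversality, each fibre contains exactly one holomorphic sphere in this class, and it is embedded and regular.

These spheres form an $S^2$-bundle over $\Sigma$ inside $Y$. Its dual class lifts the exceptional class to $H^2(Y)$. Orthogonal exceptional classes give disjoint submanifolds, so the product of their lifts is zero.

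Let $E_i$ lift the standard exceptional classes, and let $L_{ij}$ lift the class of the line through the $i$-th and $j$-th points. Fix $i$, and put $C_j=L_{ij}+E_j$ for $j\ne i$. These classes have the same restriction to $F$, and $C_jC_{j'}=0$ for $j\ne j'$.

Write $C_j-C_{j'}=t\Phi$. Since $k\ge4$, there is a third index $j''$. Multiplying by $C_{j''}$ gives $t\Phi C_{j''}=0$, so $t=0$. It follows that $h=L_{ij}+E_i+E_j$ does not depend on $i$ and $j$, and that
$$(h-E_i)^2=0,\qquad hE_i=0,\qquad E_iE_j=0\quad(i\ne j).$$
Hence $h^2=-E_i^2$ and $h^3=E_i^3=0$. So the cubic form vanishes on $\Lambda=\langle h,E_1,\dots,E_k\rangle$, and $H^2(Y;\mathbb{Z})=\Lambda\oplus\mathbb{Z}\Phi$.

Let $D$ be one of the $E_i$ or $L_{ij}$. On the corresponding $S^2$-bundle, $T$ splits into the vertical tangent line bundle and the normal bundle. Their Chern classes are $\theta=c_1(T)-D$ and $D$. We have $\theta^2=0$ there, as on any $S^2$-bundle over a surface. Therefore
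$$p_1\cdot D=\theta^2D+D^3=0,$$
so $p_1$ vanishes on $\Lambda$. Also $p_1\cdot\Phi=p_1(F)$.

Finally write $c_1(T)=3h-\sum E_i+s\Phi$. For $D=E_1$ we get
$$0=\theta^2E_1=(s\Phi-2E_1)^2E_1=4s .$$
So all the invariants agree with those of the product. ∎

## 5. Fibrations with singular fibres

**Lemma 5.1.** *Let $Y$ be an $F$-fibration over a closed surface with no critical points. Then $\tau(Y)=0$. If $F\neq X_1,X_2$, then also $\kappa(Y)=0$.*

*Proof.* Both numbers are multiplied by the degree under unramified covers of the base. The monodromy group on $H_2(F)$ is finite, so we may assume that it is trivial. If $F=X_k$ with $k\ge4$, apply Theorem 4.8 and the identity $2\tau=c_1(T)^3-c_1(T)p_1$.

Otherwise $F$ is toric and $\mathrm{Symp}_h(F)$ is connected. By Lemma 4.1, $Y$ is then the pull-back of some $P_\gamma$ under a degree one map to $S^2$. A toric threefold has Todd genus one, so $\tau(P_\gamma)=0$.

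The map $\gamma\mapsto\kappa(P_\gamma)$ is a homomorphism to $\mathbb{Z}$. For $\mathbb{P}^2$ and $S^2\times S^2$ it factors through a finite group. For $X_3$ it is invariant under the symmetry $\gamma\mapsto-\gamma$ of the fan. In all three cases it vanishes. ∎

**Proposition 5.2.** *Every $F$-fibration $Y$ over a closed surface has $\tau(Y)=0$. If $F\ne X_1,X_2$, then*
$$\kappa(Y)=-2d\sum_L\frac1{n_L},$$
*where $L$ runs over the vanishing cycles of the critical points of $Y$.*

*Proof.* Let $N$ be a common multiple of the numbers $n_L$. Let $Y'$ be the disjoint union of $N$ copies of $Y$. Let $Y''$ be the disjoint union of $N/n_L$ copies of $Y_L$ for each critical point of $Y$.

Then $Y'$ and $Y''$ have equally many critical points of each type. After a deformation, we can identify them over small discs around the critical values.

Remove these discs, reverse the orientation of the base of $Y''$, and glue the remaining parts along their boundaries. The result is a symplectic $F$-bundle $Y'''$ over a closed oriented surface. Choose Chern forms for $T$ that agree over the identified discs. The integrals over the discs cancel, so
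$$\kappa(Y''')=\kappa(Y')-\kappa(Y''),\qquad \tau(Y''')=\tau(Y')-\tau(Y'').$$
The proposition now follows from Lemma 5.1 and Lemma 2.5(2). ∎

The surface $X_1$ contains no Lagrangian spheres, so only $X_2$ needs a separate argument.

**Proposition 5.3.** *Let $M\to S^2$ be monotone, with fibre $X_2$ and $n(M)>0$. Then $n(M)\le8$ and $c_1^3(M)\le38$.*

*Proof.* The only roots are $\pm(A-B)$. The total monodromy is trivial on homology, so $n(M)=2m$ for some $m\ge1$. By Theorems 2.1 and 2.2, all Lagrangian spheres in $X_2$ are isotopic.

The fibration $M\#M$ and the fibre sum of $m$ copies of $Y_L$ both have $4m$ critical points. They are therefore deformation equivalent over discs containing all the critical values. So they differ by fibre sum with some $P_{(a,b)}$, and
$$z(M)^2=x^ay^b\,z(Y_L)^m,\qquad 2\kappa(M)=2(a+b)-14m. \tag{5.1}$$

Dividing out the vanishing cycle means setting $\beta=\alpha$. Then
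$$R(x)=(x^3+x^2-\alpha)(x^2-\alpha x-\alpha),$$
and the quantum ring over $\mathbb{Q}(\alpha)$ is a product of two fields $K\times K'$.

- In $K=\mathbb{Q}(x)$ we have $\alpha=x^2(1+x)$ and $y=x$.
- In $K'$ we have $x+y=\alpha$ and $xy=-\alpha$.

The threefold $\mathrm{Bl}_{pt}\mathbb{P}^3$ has exactly one curve of $h$-degree one through a general point, and its class is that of $A-E\subset F$. The proof of Lemma 2.5 therefore gives
$$z(Y_L)=c_1(F)+\alpha=2x+2y+3xy+\alpha .$$
This element equals $x(x+2)^2$ in $K$ and $0$ in $K'$.

By (5.1), $z(M)$ vanishes in $K'$. In $K$, its square is $x^{a+b+m}(x+2)^{2m}$ times a power of $\alpha=x^2(1+x)$. Unique factorization shows that this power is even and that $a+b+m=2j$ for an integer $j$. Hence, up to sign and a power of $\alpha$,
$$z(M)=x^j(x+2)^m\ \text{ in } K,\qquad\text{and}\qquad \kappa(M)=2j-8m .$$

At the roots of the cubic factor of $R$, the quadratic factor equals $-x^3(x+2)$. So (4.1) and Lemma 2.3 give
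$$\sum_{x^3+x^2=\alpha}\operatorname{Res}\frac{x^{j-1}(x+2)^{m-1}\,dx}{x^3+x^2-\alpha}=0 .$$

Apply the residue theorem to this sum. The residue at $0$ contains only negative powers of $\alpha$. The residue at infinity is a polynomial in $\alpha$. Its constant term is, up to sign, the coefficient of $t^{j+m-4}$ in
$$\frac{(1+2t)^{m-1}}{1+t}.$$
That coefficient is odd whenever $j+m\ge4$. Hence $j\le3-m$, and
$$0<c_1^3(M)=42+2j-8m\le48-10m .$$
Thus $1\le m\le4$, and both bounds follow. ∎

## 6. Main Theorems

*Proof of Theorem 1.1.* By Theorem 3.2, the base is $S^2$.

If $F$ is toric, then $M\cong P_\gamma$ by Lemma 4.1, and $r(\gamma)=0$ by Lemma 2.3. Theorems 4.2, 4.3 and 4.5, together with Examples 4.4 and 4.6, show that $M$ is isomorphic as a symplectic bundle to a Fano threefold of one of the types (I)–(V). If $F=X_4$ or $X_5$, the bundle is trivial by Theorem 2.1.

These are exactly the cases with $b_2(M)\le7$. In each of them, $\omega$ and the Kähler form agree on the fibres. After adding a large multiple of an area form from the base to both, the segment between them consists of symplectic forms. So they are deformation equivalent.

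If $F=X_6$, $X_7$ or $X_8$, then $M$ is simply connected, has torsion-free cohomology, and has $b_3=0$. By the theorem of Wall and Jupp [Ju], an isomorphism of second cohomology between such manifolds is induced by a diffeomorphism if it preserves the cubic form, $w_2$ and $p_1$. Theorem 4.8 therefore gives a diffeomorphism $M\cong\mathbb{P}^1\times F$. It preserves $c_1$ and $p_1$, and hence all Chern classes. ∎

*Proof of Theorem 1.2.* By Theorem 3.2, the base is $S^2$. The fibres are connected and the singularities are of Lefschetz type, so $\pi_1(F)\to\pi_1(M)$ is onto. Hence $M$ is simply connected. Proposition 5.2 and (2.1) give $c_1c_2=24$.

If $F\ne X_1,X_2$, then Proposition 5.2 gives
$$0<c_1^3(M)=2d\Big(3-\sum_L\frac1{n_L}\Big)\le 54 .$$
Since $n_L\le60$, it follows that $n(M)<180$. For $F=X_1$ or $X_2$, the same two bounds follow from Theorem 1.1 and Proposition 5.3.

The group $H_2(M)$ is generated by the image of $H_2(F)$ and a section. So $b_2(M)\le b_2(F)+1\le10$. Finally, $\chi(M)=2\chi(F)-n(M)$ gives
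$$b_3(M)=n(M)+2\big(b_2(M)-b_2(F)-1\big)\le n(M)<180 .$$
∎
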